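# The Simple Groups with Cohen–Macaulay Cohomology at Odd Primes

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

The mod $p$ cohomology ring of a finite group is *Cohen–Macaulay* if it is a finitely generated free module over a polynomial subalgebra. By a theorem of Benson and Carlson [BC], the quotient by the polynomial generators then satisfies Poincaré duality. Adem and Milgram [AM] proved that the condition holds at $p=2$ for every simple group of rank at most three, and noted that it fails for $M_{22}$ and $PSL_3(4)$. King, Green and Ellis [KGE] later verified it for $Co_3$ by machine. Behind these results lies the problem of deciding which simple groups have Cohen–Macaulay cohomology. In this paper we solve that problem at every odd prime, with no restriction on the rank.

Two sources of examples are classical. By Duflot's theorem [D], the condition holds if every element of order $p$ in a Sylow subgroup is central there. By work of Quillen [Q2] and Friedlander [F], it holds for simply connected groups of Lie type away from the defining characteristic and the torsion primes. In the other direction, the closest earlier result is due to Minh [Mi].

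THEOREM: (Minh) *For $p$ odd, an extraspecial $p$-group has Cohen–Macaulay cohomology if and only if it has order $27$ and exponent $3$.* ∎

The cohomology of the extraspecial group of order $p^3$ and exponent $p$ is computed in [L], and simple groups having it as Sylow subgroup are studied in [TY]. For most of the remaining simple groups the cohomology ring is unknown. Our main result is the following. We write $L_n^+=PSL_n$ and $L_n^-=PSU_n$.

THEOREM A: *Let $p$ be an odd prime and $G$ a non-abelian finite simple group. Then $H^*(G;\mathbb F_p)$ is Cohen–Macaulay if and only if one of the following holds.*

1. *The Sylow $p$-subgroups of $G$ are abelian.*
2. *$p=3$ and $G$ has $3$-rank two.*
3. *$G$ is isomorphic to a group of Lie type in characteristic different from $p$, other than*
   - *$L_n^\epsilon(q)$, with $n>3$ and $p\mid (n,q-\epsilon)$;*
   - *$F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$, when $p=3$;*
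   - *$E_8(q)$ with $q\equiv\pm1 \bmod 5$, when $p=5$.* ∎

The proof uses the classification of finite simple groups and their known local structure, but no machine calculation. In §1 we recall the necessary conditions that we use, and treat the alternating groups and the non-defining characteristic. In §2 we reduce the remaining cases to a short list of local subgroups, whose cohomology is studied in §3. The hardest cases are $G_2(3)$, $PSp_4(3^f)$, $Co_2$ and $Ly$ at the prime $3$. There we show that the Cohen–Macaulay condition would force certain invariant classes to extend from a subgroup, and derive a contradiction in low degrees.

In §4 we prove a converse to Duflot's theorem for all $p$-groups with a faithful irreducible representation. It is independent of the classification.

THEOREM B: *For $p\ge5$, a finite $p$-group with cyclic center has Cohen–Macaulay cohomology if and only if it is cyclic.* ∎

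This was known for extraspecial groups by Minh's theorem, and for a family of groups of maximal class by [GGG].

## §1 SIMPLE GROUPS AT ODD PRIMES

Throughout, $p$ is odd, $H^*(G)=H^*(G;\mathbb F_p)$, and rank means $p$-rank. We call $G$ *CM* if $H^*(G)$ is Cohen–Macaulay. A *maximal elementary* is an elementary abelian $p$-subgroup that is maximal under inclusion. We call $G$ *pure* if its maximal elementaries all have the same rank. Our references for simple groups are [Co] and [GLS].

Abelian groups are CM, and a direct product is CM exactly when its factors are. By the transfer, $G$ is CM if some subgroup of index prime to $p$ is. This accounts for case 1 of Theorem A.

(1.1) NECESSARY CONDITIONS: *Let $G$ be CM of rank $r$.*

*(a) $G$ is pure. Join two conjugacy classes of maximal elementaries if they have members intersecting in rank $r-1$; the resulting graph is connected.*

*(b) $C_G(A)$ is CM for every elementary abelian $p$-subgroup $A$.*

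*(c) A class in $H^*(G)$ which restricts to zero on the centralizer of every maximal elementary is zero.* ∎

Part (a) is Quillen's description of the components of the spectrum [Q1], combined with equidimensionality and Hartshorne's connectedness theorem [H]. Part (b) follows from Notbohm's inequality $\operatorname{depth}H^*(G)\le\operatorname{depth}H^*(C_G(A))$ [N]. Part (c) is Carlson's detection theorem [Ca]. Note also that a maximal elementary of $C_G(A)$ is one of $G$, so purity passes to centralizers.

LEMMA 1.2: *A $p$-group $P$ whose elements of order $p$ generate a non-central abelian subgroup $E$ is not CM.*

PROOF: The only maximal elementary is $E$, and some non-zero class in $H^1(P)$ vanishes on the proper subgroup $C_P(E)$. This contradicts (1.1c). ∎

**The alternating groups**

If $n<p^2$, then $\mathcal A_n$ has abelian Sylow $p$-subgroups. If $n\ge p^2$, take $(\mathbb Z/p)^2$ acting regularly on $p^2$ points, together with as many disjoint $p$-cycles as possible on the other points. This is a Sylow subgroup of its centralizer, so it is a maximal elementary. Its rank is $\lfloor n/p\rfloor-p+2<\lfloor n/p\rfloor$, so $\mathcal A_n$ is not pure.

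**Groups of Lie type in characteristic different from $p$**

THEOREM 1.3: (Quillen, Friedlander; see also [BM], [GL]) *Let $\mathbf G$ be a simply connected simple algebraic group in characteristic different from $p$. Let $F$ be a Frobenius map composed with a graph automorphism of order prime to $p$. If $H^*(B\mathbf G(\mathbb C);\mathbb F_p)$ is a polynomial algebra, then $\mathbf G^F$ is CM.* ∎

We recall the reason. After extending scalars, the polynomial generators $c_i$ can be chosen to be eigenvectors of $F^*$. The Eilenberg–Moore spectral sequence of the square in [F, Theorem 12.2] begins with the Koszul homology of the elements $c_i-F^*c_i$. This is a polynomial algebra tensored with an exterior algebra, generated in filtrations $0$ and $-1$, so the spectral sequence collapses.

By Borel's determination of the torsion primes, the polynomial hypothesis fails only for $F_4,E_6,E_7,E_8$ at $p=3$ and for $E_8$ at $p=5$. Dividing by a center of order prime to $p$ does not change the cohomology. At odd non-defining primes the Suzuki and Ree groups have abelian Sylow subgroups, except for ${}^2F_4(q)'$ at $p=3$. It remains to consider the torsion primes, the groups $L_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$, and ${}^3D_4(q)$ and ${}^2F_4(q)'$ at $p=3$.

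LEMMA 1.4: *The groups excluded in case 3 of Theorem A are not pure.*

PROOF: If $p\mid q-\epsilon$, let $X\subset SL_p^\epsilon(q)$ be the extraspecial group generated by a cyclic permutation matrix and $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$, where $\omega$ has order $p$. Its image $\bar X\cong(\mathbb Z/p)^2$ is self-centralizing in $PGL_p(\bar{\mathbb F}_q)$.

Let $G=L_n^\epsilon(q)$ with $n=pm$, and let $D\subset GL_m^\epsilon(q)$ consist of the diagonal matrices of order dividing $p$. The image of $X\otimes D$ in $G$ is elementary abelian of rank $m+1$. Its centralizer in $PGL_n(\bar{\mathbb F}_q)$ is the product of $\bar X$ with the diagonal torus of $PGL_m$, so it is a maximal elementary. The diagonal matrices show that $G$ has rank at least $n-2$, and $n-2>m+1$ when $n>3$.

Next let $G=F_4(q)$ with $p=3$, or $G=E_8(q)$ with $p=5$ and $q\equiv\pm1\bmod 5$. Choose $\epsilon$ with $p\mid q-\epsilon$. There is an element $z$ of order $p$ whose centralizer in the algebraic group is a central product $SL_p\circ SL_p$, and $C_G(z)$ contains $SL^\epsilon_p(q)\circ SL^\epsilon_p(q)$ (see [LSS]). Choose an elementary abelian subgroup $E$ of rank $3$ in $X\circ X$ which maps onto both copies of $\bar X$. Its centralizer lies in $X\circ X$, and hence equals $E$. But $G$ has rank $4$ or $8$.

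Finally let $p=3$, and embed this $E\subset F_4(q)$ in a group of type $E_6$, $E_7$ or $E_8$. We use the classification of non-toral elementary abelian subgroups ([Gr], [AGMV, §8], and [ADL] for positive characteristic). It shows that $E$ remains non-toral. It also shows that a non-toral elementary abelian $3$-subgroup has rank at most $4$ in either form of $E_6$, and at most $5$ in $E_7$ and $E_8$.

Now $E_7(q)$ and $E_8(q)$ have ranks $7$ and $8$, and $E_6^\delta(q)$ has rank at least $5$ if $3\mid q-\delta$. So these groups are not pure. If $3\nmid q-\delta$, then $E_6^\delta(q)$ lies in the simply connected group and meets its center $\mathbb Z/3$ trivially. The bound then shows that $E$ is a maximal elementary, whereas $E_6^\delta(q)$ has rank at least $4$. ∎

If $q\equiv\pm2\bmod 5$, then $E_8(q)$ contains $SU_5(q^2)$ [LSS]. Both orders have $5$-part $5^{4a+1}$, where $5^a$ exactly divides $q^2+1$. So $E_8(q)$ is CM at $5$ by Theorem 1.3.

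For the cases left at $p=3$, let $\omega$ be a primitive complex cube root of unity and put
$$P_k=\big(\mathbb Z[\omega]/(1-\omega)^k\big)\rtimes\langle\omega\rangle .$$
The Sylow $3$-subgroups of $L_3^\epsilon(q)$ with $3\mid q-\epsilon$, of ${}^3D_4(q)$ and of ${}^2F_4(q)'$ all have this form (see [DRV, §5]). Here $P_1$ is abelian and $P_2$ is extraspecial of exponent $3$. We prove in Proposition 3.2 that every $P_k$ is CM, which completes the non-defining characteristic.

## §2 THE LOCAL SUBGROUPS

Let $Q_q$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_q$, where $q=p^f$. It has $q+1$ maximal elementaries, of rank $2f$, and any two meet in the center. Thus $Q_q$ violates (1.1a) when $f\ge2$. The group $SL_2(q)$ acts on $Q_q$, fixing the center.

In this section we reduce the rest of Theorem A to the following statement, which is proved in §3.

PROPOSITION 2.1: *The following groups are not CM.*

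*(i) For $p\ge5$, any group with Sylow subgroup $Q_p\times(\mathbb Z/p)^k$.*

*(ii) For $p=3$, the group $Q_q\rtimes L$, where $q\ge9$ and $L=SL_2(q)$, or $q=9$ and $L=SL_2(5)\subset SL_2(9)$.*

*(iii) For $p=3$, the centralizer $3^{1+4}{:}2^{1+4}.\mathcal A_5$ in $Co_2$.*

*(iv) For $p=3$, the Sylow subgroup of $G_2(3)$.*

**Groups of Lie type in characteristic $p$**

The Sylow subgroup of $L_2(q)$ is abelian. In ${}^2G_2(q)$, $q\ge27$, a Sylow subgroup $S$ is the centralizer of $Z(S)$, which has order $q$. The elements of order $3$ in $S$ generate an abelian group of order $q^2$ [W], so Lemma 1.2 applies.

The groups $L_3^\epsilon(q)$ have Sylow subgroup $Q_q$. If $q=3$, this is $P_2$ and they are CM. If $q=p\ge5$, then 2.1(i) applies. If $f\ge2$, the centralizer of $Z(Q_q)$ is $Q_q\rtimes K$ with $K$ cyclic. Here $K$ fixes a maximal elementary if $\epsilon=+$, and has orbits of length at most $(q+1)/2$ on them if $\epsilon=-$. So (1.1a) fails.

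Let $G=PSp_{2n}(q)$, $n\ge2$. By Barry [Ba], every abelian $p$-subgroup of largest order is conjugate to the unipotent radical of the stabilizer of a Lagrangian subspace. The elements of this radical satisfy $(g-1)^2=0$. If $n\ge3$ or $p\ge5$, some element of order $p$ has a Jordan block of size $3$ or $4$, so $G$ is not pure. The group $PSp_4(3)\cong L_4^-(2)$ is CM by §1. In $PSp_4(3^f)$, $f\ge2$, the centralizer of a long root subgroup is $Q_q\rtimes SL_2(q)$, and 2.1(ii) applies.

Let $G=G_2(3^f)$, with short simple root $\alpha$ and long simple root $\beta$. The centralizer of $X_{\alpha+\beta}X_{2\alpha+\beta}X_{3\alpha+2\beta}$ is the unipotent radical $\mathbb F_q^2\times Q_q$ of a maximal parabolic. It is not CM if $f\ge2$. If $f=1$, the Sylow subgroup is the centralizer of its center, and 2.1(iv) applies.

In every remaining case, the centralizer of a long root subgroup $Z\cong\mathbb F_q$ is $Q\rtimes L$, where $Q$ has exponent $p$ and center $Z$. The commutator makes $V=Q/Z$ a symplectic $\mathbb F_q$-space (see [CKS]). For a subspace $\Lambda\subset V$, write $\tilde\Lambda$ for its preimage in $Q$. If $\Lambda$ is isotropic, then $\tilde\Lambda$ is elementary abelian, and $C_G(\tilde\Lambda)/\widetilde{\Lambda^\perp}$ embeds in the pointwise stabilizer of $\Lambda$ in $L$. We call an isotropic $\Lambda$ *rigid* if this stabilizer has order prime to $p$.

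For $G_2(q)$, $p\ge5$, we have $L=SL_2(q)$ acting on binary cubic forms. The form $X^2Y$ has trivial stabilizer. This gives a centralizer $\mathbb F_q\times Q_q$, which is not CM.

For ${}^3D_4(q)$, we have $L=SL_2(q^3)$ acting by $g\otimes g^{(q)}\otimes g^{(q^2)}$. Let $e,e'$ be the standard basis, and let $\Lambda$ be spanned by
$$e\otimes e\otimes e\qquad\text{and}\qquad e\otimes e'\otimes e'+e'\otimes e\otimes e'+e'\otimes e'\otimes e .$$
If $g$ fixes the first vector, then $ge=te$ with $t^{1+q+q^2}=1$, and $ge'=t^{-1}e'+se$. Fixing the second gives $t^2=1$, so $t=1$. It then gives $s+s^q=s+s^{q^2}=s^q+s^{q^2}=0$, so $s=0$. Hence $C_G(\tilde\Lambda)=\widetilde{\Lambda^\perp}\cong\mathbb F_q^2\times q^{1+4}$. If $f=1$, this is not CM by Minh's theorem. If $f\ge2$, it contains $\mathbb F_q^3\times Q_q$ as a centralizer, so again it is not CM.

LEMMA 2.2: *In characteristic $p$, the groups $L_n^\epsilon(q)$ $(n\ge4)$, the orthogonal groups of dimension $n\ge7$, and $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ are not pure.*

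PROOF: In each case $L$ contains a long root element $w$, and $(w-1)^2=0$ on $V$. So $w$ fixes a Lagrangian pointwise. It also centralizes the preimage. Indeed, the coroot of $Z$ evaluated at $-1$ commutes with $L$ and acts as $-1$ on $V$, and the elements of $Q$ that it inverts form an $L$-invariant transversal to $Z$. Thus $G$ has larger rank than the preimage of a Lagrangian.

On the other hand, a Lagrangian containing a rigid subspace is rigid, and its preimage is a maximal elementary. It therefore suffices to find one rigid subspace.

For $L_n^+(q)$ we have $V=U\oplus U^*$, and $U$ is rigid. For $L_n^-(q)$ we have $V=\mathbb F_{q^2}^{\,n-2}$, and the $\mathbb F_q$-span of an orthonormal basis is rigid. For the orthogonal groups, $V=\mathbb F_q^2\otimes U$, where $U$ is a quadratic space of dimension $n-4$ with orthogonal basis $u_i$. The vectors $e\otimes u_1$ and $e'\otimes u_i$ $(i>1)$ span a rigid subspace, since an element $g\otimes h$ fixing them is diagonal.

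For the exceptional groups, let $\mathbf L$ be the semisimple part of the algebraic Levi subgroup, with maximal torus $\mathbf T$. Let $\Lambda$ be spanned by vectors of the following weights.

| $G$ | $\mathbf L$ | weights |
|---|---|---|
| $F_4$ | $C_3$ | $(\pm1,\pm1,\pm1)$ with an even number of minus signs |
| $E_6$, ${}^2E_6$ | $A_5$ | $\varepsilon_i+\varepsilon_j+\varepsilon_k$ for $ijk=123,145,246,356$ |
| $E_7$ | $D_6$ | $\sigma=\frac12(1,\dots,1)$, and $\varepsilon_i+\varepsilon_j-\sigma$ for $ij=12,13,23,45,46,56$ |
| $E_8$ | $E_7\supset A_7$ | $\varepsilon_i+\varepsilon_j$ for $ij=12,13,23,45,56,67,78,48$ |

The four weights for $E_6$ are fixed by the graph automorphism $\varepsilon_i\mapsto-\varepsilon_{7-i}$, so $\Lambda$ is also defined over $\mathbb F_q$ for ${}^2E_6$. In each row no two weights are opposite, so $\Lambda$ is isotropic. Further, the weights satisfy a linear relation with all coefficients positive, and no root of $\mathbf L$ is orthogonal to them all. Hence each root of $\mathbf L$ has negative inner product with some weight in the row. These weights come from long roots of $G$, so the corresponding root subgroup moves that weight vector.

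The pointwise stabilizer $\mathbf K$ of $\Lambda$ in $\mathbf L$ is thus normalized by $\mathbf T$ and contains no root subgroup. Therefore $(\mathbf K\mathbf T)^\circ=\mathbf T$, and $\mathbf K$ normalizes $\mathbf T$. The subgroup of the Weyl group fixing the listed weights is generated by the reflections that it contains, so it is trivial. Hence $\mathbf K\subset\mathbf T$, and $\Lambda$ is rigid. ∎

**The sporadic groups**

The Sylow subgroups, ranks and centralizers below are taken from [Co] and [GLS, Tables 5.3 and 5.6.1]. Each centralizer in the table is that of an element of order $p$.

The Sylow subgroup is $Q_p$, with $p\ge5$, for $HS$, $McL$, $Co_3$, $Co_2$, $Ru$, $Th$ at $5$, for $He$, $O'N$, $Fi_{24}'$ at $7$, for $J_4$ at $11$, and for the Monster $\mathbb M$ at $13$. Here 2.1(i) applies. The Sylow $3$-subgroup is $P_2$ for $M_{12}$, $M_{24}$, $J_2$, $J_4$, $He$ and $Ru$, so these are CM. The other non-abelian Sylow subgroups occur as follows.

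| $p$ | $G$ | centralizer | obstruction |
|---|---|---|---|
| 7 | $\mathbb M$ | $7\times He$ | 2.1(i) |
| 5 | $HN$, $B$, $Ly$ | $5\times L_3^-(5)$, $\ 5\times HS{:}2$, $\ (5\times Q_5){:}\mathcal S_3$ | 2.1(i) |
| 5 | $\mathbb M$ | $5\times HN$ | previous line |
| 5 | $Co_1$ | $Q_5\rtimes SL_2(5)$ | not pure, as in $PSp_4(5)$ |
| 3 | $Suz$, $Co_3$ | of orders $3^4\cdot40$ and $3^4\cdot56$ | not pure, since $G$ has rank $5$ |
| 3 | $Co_1$, $HN$ | $3\times\mathcal A_9$ | not pure |
| 3 | $Fi_{22}$, $Fi_{23}$, $B$ | $3\times L_4^-(3){:}2$, $\ 3\times\Omega_7(3)$, $\ 3\times Fi_{22}{:}2$ | not pure |
| 3 | $Fi_{24}'$ | $3^2\times G_2(3)$ | 2.1(iv) |
| 3 | $Co_2$ | $3^{1+4}{:}2^{1+4}.\mathcal A_5$ | 2.1(iii) |
| 3 | $J_3$ | the Sylow subgroup | see below |
| 3 | $Th$ | $3\times(\mathbb F_9^2\rtimes SL_2(9))$ | see below |
| 3 | $\mathbb M$ | $3\times Th$ | previous line |
| 3 | $McL$ | $3^{1+4}{:}SL_2(5)$ | see below |
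| 3 | $Ly$ | $3\cdot McL$ | see below |

In the Sylow $3$-subgroup of $J_3$, the elements of order $3$ generate an abelian group of order $27$, and the center has order $9$. So Lemma 1.2 applies.

In $\mathbb F_9^2\rtimes SL_2(9)$, the normal maximal elementary $\mathbb F_9^2$ meets every other one in rank at most $2$. So (1.1a) fails.

For $McL$, each of the ten subgroups of order $3$ in $SL_2(5)$ has a plane as its fixed space in $\mathbb F_3^4=\mathbb F_9^2$, and there are forty Lagrangians. Hence some Lagrangian is rigid, and gives a maximal elementary of rank $3$. But $McL$ has rank $4$.

In $Ly$, the centralizer of the center of a Sylow $3$-subgroup is $3^{2+4}{:}SL_2(5)$, the preimage of the centralizer just considered. The $SL_2(5)$-invariant alternating $\mathbb F_3$-forms on $\mathbb F_9^2$ are the traces of multiples of the determinant. So the commutator map of the special group $3^{2+4}$ is the determinant. The central involution of $SL_2(5)$ forces exponent $3$ and supplies an invariant transversal to the center. The centralizer is therefore $Q_9\rtimes SL_2(5)$, and 2.1(ii) applies.

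## §3 THE COHOMOLOGY CALCULATIONS

**The groups $Q_p$ and $P_k$**

The spectral sequence of the central extension $\mathbb Z/p\to Q_p\to(\mathbb Z/p)^2$ has
$$E_2=\Lambda(y,y')\otimes\mathbb F_p[x,x']\otimes\Lambda(\tau)\otimes\mathbb F_p[u],$$
where $x,x',u$ are the Bocksteins of $y,y',\tau$. Up to sign, $d_2\tau=yy'$, $d_2u=0$ and $d_3u=xy'-x'y$. We obtain the following bases (compare [L]):
$$H^2(Q_p):\ x,\ x',\ Y,\ Y';\qquad H^3(Q_p):\ xy,\ xy'=x'y,\ x'y',\ yY',\ \beta Y,\ \beta Y'. \tag{3.1}$$
Here $Y$ and $Y'$ represent $y\tau$ and $y'\tau$, and $yY'$ represents the generator $yy'\tau$ of $E_\infty^{2,1}$.

PROOF OF 2.1(i): Let $S=Q_p\times A$ be the Sylow subgroup. By (1.1b) we may assume that $Z(S)$ is central in $G$. Since $S/Z(S)$ is abelian, $N_G(S)$ controls fusion. Thus $H^*(G)=H^*(S)^K$ for a $p'$-group $K$ centralizing $Z(S)$. Each maximal elementary of $S$ is a Sylow subgroup of its centralizer in $G$. So by (1.1c) it suffices to find a non-zero $K$-invariant class on $S/A=Q_p$ which vanishes on every maximal subgroup.

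Let $s\in\mathbb F_p^\times$ act on $Q_p$ by $s$ on the Frattini quotient and by $s^2$ on the center. This action preserves each maximal subgroup. Choose $Y'$ of weight $3$. On a maximal subgroup $\langle g\rangle\times Z(Q_p)$ it restricts to a combination of $y_g\tau$ and $\beta y_g$, where $y_g$ is dual to $g$. These have weights $3$ and $1$, which differ modulo $p-1$ since $p\ge5$. So only $y_g\tau$ occurs, and $yY'$ restricts to zero.

The classes of degree $3$ and filtration at least $2$ that vanish on all maximal subgroups therefore map onto $E_\infty^{2,1}$. Since $K$ centralizes the center, it has determinant $1$ on the Frattini quotient, and so it fixes $yy'\tau$. Averaging over $K$ gives the required class. ∎

From now until the end of this section, $J_i$ denotes the indecomposable $\mathbb F_3[\mathbb Z/3]$-module of dimension $i$.

PROPOSITION 3.2: *The $3$-groups $P_k$ are CM.*

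PROOF: Let $k\ge2$, and write $P_k=T\rtimes\langle\omega\rangle$. As a module, $H^*(T)=\Lambda(J_2)\otimes\mathbb F_3[u,v]$. Here $u$ is the Chern class of a character generating the dual of $T$ over $\mathbb Z[\omega]$, and $\omega u=u+v$. The third Chern class $\zeta$ of the induced representation restricts to $u^3-uv^2$. Let $x\in H^2(P_k)$ be inflated from a generator of $H^2(\langle\omega\rangle)$, and put $R=\mathbb F_3[\zeta,x]$.

We have $\mathbb F_3[u,v]=\mathbb F_3[\zeta]\otimes(J_1\oplus J_2\oplus\text{free})$. Also $\Lambda(J_2)=J_1\oplus J_2\oplus J_1$ and $J_2\otimes J_2=J_1\oplus J_3$. So $H^*(T)$ is the tensor product of $\mathbb F_3[\zeta]$ with a module having six non-free summands. In the spectral sequence of $T\to P_k\to\mathbb Z/3$, the columns of positive index in $E_2$ therefore form a free $R$-module of rank $12$.

The elements of the coset $T\omega$ have order $3$ and fall into three conjugacy classes. Together with the center they generate three classes of self-centralizing subgroups $E_i\cong(\mathbb Z/3)^2$, each of index $3$ in its normalizer. On $E_i$ the class $\zeta$ has the form $u^3-ux^2$. Thus $H^*(E_i)$ has rank $12$ over $R$, and the image of the trace of $N(E_i)/E_i$ has rank $4$. By the double coset formula, a transfer from $E_i$ restricts to this trace on $E_i$, and to zero on $E_j$ for $j\ne i$. So $H^*(P_k)$ has rank at least $12$ over $R$.

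A first non-zero differential would land in the free module above, and would make this rank less than $12$. Hence the spectral sequence collapses. It follows that $H^*(P_k)$ maps onto $H^*(T)^\omega$, with kernel free over $R$. Finally, $H^*(T)^\omega$ has depth $2$, being the kernel of an endomorphism of a module of depth $2$. So $H^*(P_k)$ has depth $2$, which is its dimension. ∎

**Extending invariant classes**

We use two standard facts.

(3.3) *Let $K\subset M$ be finitely generated torsion-free modules over a polynomial algebra in $r$ variables. If $K$ is reflexive and $\dim M/K\le r-2$, then $K=M$.* ∎

(3.4) *Let a finite group $W$ act on a finitely generated commutative $\mathbb F_p$-algebra, and compatibly on a finitely generated module $M$. Then $\hat H^*(W;M)$ is supported on the images of those geometric points of the support of $M$ whose stabilizer has order divisible by $p$.* ∎

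For (3.4), note that Tate cohomology is annihilated by all traces $\sum_w wf$, and that some trace is non-zero at any point whose stabilizer has order prime to $p$.

LEMMA 3.5: *Let $G$ be CM. Suppose that its maximal elementaries are all conjugate to $E$, and that $E$ is a Sylow subgroup of $C_G(E)$. Put $W=N_G(E)/C_G(E)$, and suppose that the fixed space of each element of order $p$ in $W$ has codimension at least $c$ in $E$.*

*(a) If $c\ge2$, restriction is an isomorphism $H^*(G)\cong H^*(E)^W$.*

*(b) If $c\ge3$, then $H^1(W;H^*(E))=0$.*

PROOF: Put $M=H^*(E)$. Restriction to $E$ is injective by (1.1c). Transfers to $E$ from its proper subgroups vanish, so $\operatorname{res}^G_E\operatorname{tr}_E^G=|C_G(E):E|\sum_{w\in W}w$. Hence $M^W/H^*(G)$ is a quotient of $\hat H^0(W;M)$, which has codimension at least $c$ by (3.4). Now (3.3) gives (a).

Part (b) is an argument of Kemper [K]. By (3.4), $H^1(W;M)$ is annihilated by three polynomial invariants $a_1,a_2,a_3$ forming part of a system of parameters. They form a regular sequence on $M$, and also on $M^W$ by (a). Given a cocycle $\gamma$, write $a_i\gamma=\delta m_i$. The elements $m_{ij}=a_im_j-a_jm_i$ are invariant, and $a_3m_{12}-a_2m_{13}+a_1m_{23}=0$. So $m_{12}=a_1n_2-a_2n_1$ with $n_i\in M^W$. Then $a_1(m_2-n_2)=a_2(m_1-n_1)$, so $m_1-n_1=a_1m$ for some $m\in M$. It follows that $\gamma=\delta m$. ∎

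PROOF OF 2.1(ii): Regard $G=Q_q\rtimes L$ as a subgroup of $Sp_4(q)$. The Sylow subgroup of $L$ is an additive subgroup $F_0\subset\mathbb F_q$, and after conjugating by $GL_2(q)$ we may assume that $1\in F_0$. Let $E$ be the group of symmetric matrices $\left(\begin{smallmatrix}z&y\\y&w\end{smallmatrix}\right)$ with $w\in F_0$. It is self-centralizing in $G$, and it is the only elementary abelian subgroup of its rank in a Sylow subgroup. If $G$ were CM, purity would make every maximal elementary conjugate to $E$.

The group $W$ is generated by the maps
$$t:(z,y,w)\mapsto(z+2ty+t^2w,\ y+tw,\ w),\qquad s:(z,y,w)\mapsto(z,sy,s^2w),$$
where $t\in\mathbb F_q$ and $s$ runs over a subgroup of $\mathbb F_q^\times$. Each $t\neq0$ has fixed space $\{y=w=0\}$, of codimension at least $3$. We will contradict Lemma 3.5(b).

The alternating form $\nu=y\wedge w$ lies in the summand $\Lambda^2E^*\otimes\mathbb F_q$ of $H^2(E;\mathbb F_q)$, and is fixed by every $t$. So $\gamma(t)=t^3\nu$ is a cocycle on $\mathbb F_q$. Conjugation by $s$ replaces the parameter $t$ by $st$, while $s$ acts on $\nu$ by $s^{-3}$. Thus $\gamma$ is invariant, and defines a class on $W$.

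Suppose that this class is zero. Then there is an alternating $\mathbb F_3$-bilinear form $\eta:E\times E\to\mathbb F_q$ with
$$\eta(tv,tv')-\eta(v,v')=t^3\nu(v,v').$$
Write $Z(a)=(a,0,0)$, $Y(a)=(0,a,0)$ and $w_1=(0,0,1)$. The pairs $(Z(b),Y(a))$ and $(Z(b),w_1)$ show in turn that $\eta(Z(b),Z(a))=0$ and $\eta(Z(b),Y(a))=0$ for all $a,b$. The pair $(Y(a),w_1)$ then gives
$$\eta(Y(a),Y(t))+h(ta)=t^3a,\qquad\text{where } h(b)=\eta(Z(2b),w_1).$$
Interchanging $a$ and $t$ and adding, we get $2h(ta)=t^3a+ta^3$. The factorizations $t^2=t\cdot t=t^2\cdot1$ give $2t^4=t^6+t^2$. So $t^2(t^2-1)^2=0$ for all $t\in\mathbb F_q$, which is false for $q\ge9$. ∎

PROOF OF 2.1(iii): Let $G$ be this centralizer and $Q=3^{1+4}$. Its Sylow subgroup is that of $P\Omega_6^-(3)\subset Co_2$. So it is $E\rtimes U$, where $E=\mathbb F_3\oplus\mathbb F_3^2\oplus\mathbb F_3$, and $v\in U=\mathbb F_3^2$ acts by
$$(z,m,\ell)\mapsto(z+2\,v\cdot m+(v\cdot v)\ell,\ m+\ell v,\ \ell).$$
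Each $v\ne0$ has a fixed space of codimension $2$, and $U$ has a fixed space of codimension $3$. Hence $E$ is the only elementary abelian subgroup of rank $4$ in $E\rtimes U$. If $G$ were CM, Lemma 3.5(a) would give $H^4(G)\cong H^4(E)^W$.

Since $Q$ has rank $3$ and has index $3$ in the Sylow subgroup, it maps onto $U$. So $U$ is normal in $W$. The $U$-invariant linear forms are the multiples of $\ell$, so $W$ acts on $\ell$ by a sign character $\chi$. The $U$-invariant quadratic forms are spanned by $\ell^2$ and $h=z\ell-m\cdot m$. As $W$ fixes the central vector $(1,0,0)$, an element $w$ sends $h$ to $\chi(w)h$ plus a multiple of $\ell^2$. Identify $H^*(E)$ with the polynomial differential forms on $E$. Then $\ell^2$ and $d\ell\wedge dh$ are independent invariants of degree $4$, so $\dim H^4(E)^W\ge2$.

On the other hand, $O=2^{1+4}$ acts absolutely irreducibly on $V=Q/Z(Q)$, and contains $-1$. Let $\kappa\in H^2(V)$ be the symplectic form. In degrees at most $5$, the ring $H^*(V)^O$ has basis $1,\kappa,\beta\kappa,\kappa^2,\kappa\beta\kappa$. Consider the $O$-invariant part of the spectral sequence of $Z(Q)\to Q\to V$. Up to non-zero scalars,
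$$d_2:\ \tau\mapsto\kappa,\quad \kappa\tau\mapsto\kappa^2,\quad \tau u\mapsto\kappa u,\quad (\beta\kappa)\tau\mapsto\kappa\beta\kappa;\qquad d_3:\ u\mapsto\beta\kappa,\quad u^2\mapsto u\beta\kappa .$$
This accounts for every class of total degree $1$ to $4$, so $H^i(Q)^O=0$ in those degrees. Therefore $H^4(G)=H^4(\mathcal A_5)$ is one-dimensional, a contradiction. ∎

**The Sylow subgroup of $G_2(3)$**

By the Chevalley relations, this group $S$ is generated by elements $a,b$ of order $3$ and an elementary abelian normal subgroup $B=\langle e_1,z_1,e_2,z_2\rangle$, with
$$e_1^a=e_1z_1,\qquad e_2^b=e_2z_2,\qquad b^a=be_1e_2^{-1}.$$
All other pairs of generators commute. Interchanging $a$ with $b$, and the two indices, is an automorphism of $S$. Put
$$M_1=\langle b,B\rangle=\langle e_1,z_1\rangle\times\langle b,e_2\rangle\cong(\mathbb Z/3)^2\times Q_3,\qquad M_2=\langle a,B\rangle .$$
Both are CM by Proposition 3.2. An element outside $M_1\cup M_2$ has order $9$ already in $S/\langle e_2,z_2\rangle\cong\mathbb Z/3\wr\mathbb Z/3$. So every maximal elementary of $S$ lies in $M_1$ or $M_2$. It is self-centralizing, of rank $4$.

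PROOF OF 2.1(iv): Suppose that $S$ is CM, and put
$$K=\ker\big(H^*(S)\to H^*(M_2)\big),\qquad I=\ker\big(H^*(M_1)\to H^*(B)\big).$$
We first show that restriction is an isomorphism $K\cong I^{\langle a\rangle}$. It is injective by (1.1c). The transfer from $M_1$ carries $I$ into $K$, so the cokernel is a quotient of $\hat H^0(\langle a\rangle;I)$.

By (1.1c) for $M_1$, the module $I$ embeds in the cohomology of the three maximal elementaries of $M_1$ other than $B$. The element $a$ permutes these cyclically. So a fixed point of $a$ in the support of $I$ lies in the variety of $Z(M_1)$, and hence in that of $\langle z_1,z_2\rangle$. By (3.4), the cokernel has dimension at most $2$. Over a polynomial subalgebra generated by parameters, $K$ is the kernel of a map of free modules, so it is reflexive. Now (3.3) gives the isomorphism.

We compare dimensions in degree $3$. Use the notation (3.1) for $\langle b,e_2\rangle$, with $y,y'$ dual to $b,e_2^{-1}$, and let $s,t$ be dual to $e_1,z_1$. The operator $D=a^*-1$ satisfies
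$$Dy=0,\qquad Dy'=Ds=y,\qquad Dt=s .$$
Thus $H^1(M_1)=J_3\oplus J_1$.

The space $H^2(M_1)$ has dimension $11$. It contains the direct sum of the four-dimensional space of Bocksteins and the span of $ys,yt,y's,y't,st$. On these two summands $D$ has ranks $2$ and $3$, and $D^2$ is non-zero on each. On the quotient, spanned by $Y$ and $Y'$, the rank of $D$ is $1$. So $H^1(\langle a\rangle;H^2(M_1))=\ker D^2/\operatorname{im}D$ has dimension at most $11-2-6=3$. The spectral sequence of $M_1\to S\to\mathbb Z/3$ and the symmetry of $S$ now give
$$\dim K^3\le\sum_{i=1}^3\dim H^i\big(\langle a\rangle;H^{3-i}(M_1)\big)\le3+1+1=5 .$$

After adding a multiple of $x'$, we may assume that $Y$ vanishes on $B$. Then $DY$ is a multiple of $x$. Also $yY$ has filtration $3$ and vanishes on $B$, so it lies in the span of $xy$ and $xy'$. By (3.1), $I^3$ contains the eleven independent classes
$$xy,\quad xy',\quad yY',\quad \beta Y,\quad xs,\quad xt,\quad Ys,\quad Yt,\quad y\beta s,\quad y\beta t,\quad yst .$$
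The operator $D$ maps all of them into the span of the five classes $xy$, $xy'$, $xs$, $y\beta s$ and $D(Yt)$. Hence $I^{\langle a\rangle}$ has dimension at least $6$ in degree $3$, a contradiction. ∎

## §4 $p$-GROUPS WITH CYCLIC CENTER

In this section $p\ge5$. A $p$-group $C$ is *$p$-central* if $\Omega_1(C)$, the subgroup generated by its elements of order $p$, is central. By a theorem of Buckley [Bu], $C/\Omega_1(C)$ is then $p$-central as well.

LEMMA 4.1: *Let $x$ be an automorphism of a $p$-central group $C$, with $x^p=1$ and with $(x-1)^2=0$ on $\Omega=\Omega_1(C)$. Then $[C,x]\subset\Omega$.*

PROOF: Let $\Omega'$ be the preimage of $\Omega_1(C/\Omega)$. It has class at most $2$, and the $p$-th power map embeds $\Omega'/\Omega$ equivariantly in $\Omega$. By induction on the order, applied to $C/\Omega$, we get $[C,x]\subset\Omega'$.

Make $\Omega'$ an abelian group by $g+h=gh[h,g]^{1/2}$, and let $N=x-1$ act on it. Then $N^2\Omega'\subset\Omega$, so $N^4=0$ and $pN^2=0$. As $p\ge5$, we get $1=(1+N)^p=1+pN$. Hence $[\Omega',x]\subset\Omega$.

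For $g\in C$, put $h=[g,x]$. Then $[h,x]$ and $[h,x,x]$ lie in $\Omega$, and
$$1=g^{-1}g^{x^p}=h\,h^x\cdots h^{x^{p-1}}=h^p[h,x]^{\binom p2}[h,x,x]^{\binom p3}=h^p .$$
So $h\in\Omega$. ∎

Let $F=J\rtimes\langle x\rangle$, where $x$ has order $p$ and acts on $J=(\mathbb Z/p)^3$ as a single Jordan block. Put $J'=[J,x]$ and $Z=Z(F)$. Since $F$ has class $3<p$, it has exponent $p$.

LEMMA 4.2: *Some class $\xi\in H^3(F)$ vanishes on $J$ and on $\langle x\rangle\times Z$, but not on $J'\rtimes\langle x\rangle$.*

PROOF: Choose a basis $t_0,t_1,t_2$ of $H^1(J)$ with $(x-1)t_i=t_{i-1}$ and $t_{-1}=0$. The norm of $\langle x\rangle$ vanishes on the three-dimensional module $\Lambda^2H^1(J)$. So $x\mapsto t_1t_2$ defines a class in $E_2^{1,2}$ of the spectral sequence of $J\to F\to\langle x\rangle$.

The scalars $\mathbb F_p^\times$ act on $J$. They give this class weight $2$, and they give the two lower rows weights $1$ and $0$. So the class survives, and we choose a representative $\xi$ of weight $2$.

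Having positive filtration, $\xi$ vanishes on $J$. It vanishes on $\langle x\rangle\times Z$, where the classes of degree $3$ and positive filtration have weights $0$ and $1$. On $J'\rtimes\langle x\rangle$ it represents a generator of $H^1(\langle x\rangle;\Lambda^2H^1(J'))$. This lies in column $1$, so it is not a boundary. ∎

THEOREM 4.3: *Let $p\ge5$, and let $P$ be a CM $p$-group. Then every normal subgroup of $P$ isomorphic to $(\mathbb Z/p)^2$ is central.*

PROOF: Suppose that $\langle e,z\rangle\cong(\mathbb Z/p)^2$ is normal, with $z$ central and $M=C_P(e)$ of index $p$. By (1.1c) in degree $1$, some maximal elementary $E$ has $C_P(E)\not\subset M$. Then $e\notin E$, and by maximality $E\not\subset M$. Write $E=A\times\langle x\rangle$ with $A=E\cap M$. We may assume that $[e,x]=z$.

The group $S=C_P(A)$ is CM by (1.1b), and $S=C\rtimes\langle x\rangle$ with $C=S\cap M$. The subgroup $\Omega=A\times\langle e\rangle$ is central in $C$, and by purity it has the same rank as $P$. So $C$ is $p$-central, with $\Omega_1(C)=\Omega$.

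By Lemma 4.1, $\phi(g)=[g,x]$ is a homomorphism $C\to\Omega$. It satisfies $\phi(e)=z$ and $\phi^3(C)=1$. Consequently $(x^ig)^p=g^p$ for all $g\in C$. The maximal elementaries of $S$ are therefore $\Omega$ and the groups $A\times\langle xe^i\rangle$. Their centralizers are $C$ and
$$C_i=\langle xe^i\rangle\times\ker\phi .$$

Choose a homomorphism $\mu:\Omega\to\mathbb F_p$ with $\mu(z)=1$. The map $g\mapsto(\mu\phi^2(g),\mu\phi(g))$ is an $x$-equivariant homomorphism $C\to J/Z$, and it sends $e$ to a generator of $J'/Z$. Extend it to $\rho:S\to F/Z$ by $\rho(x)=x$.

The central extension $F\to F/Z$ splits over $J/Z$, which contains $\rho(C)$. It also splits over each $\rho(C_i)$, since these have order $p$ and $F$ has exponent $p$. By (1.1c), its class pulls back to zero in $H^2(S)$. So $\rho$ lifts to $\tilde\rho:S\to F$.

Now $\tilde\rho$ maps $C$ into $J$. It maps each $C_i$ into a conjugate of $\langle x\rangle\times Z$, because every element of $xJ'$ is conjugate to $x$. Hence $\tilde\rho^*\xi=0$ by (1.1c). But $\tilde\rho$ maps $\langle x,e\rangle$ isomorphically onto $J'\rtimes\langle x\rangle$, so $\tilde\rho^*\xi\ne0$ by Lemma 4.2. This is a contradiction. ∎

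A non-cyclic $p$-group of odd order has a normal subgroup isomorphic to $(\mathbb Z/p)^2$, so Theorem B follows.

REMARK 4.4: The hypothesis $p\ge5$ is necessary. The groups $P_k$ with $k\ge2$ are counterexamples at $3$, and the non-abelian dihedral $2$-groups are counterexamples at $2$.

## §5 CONCLUSIONS AND FINAL REMARKS

Sections 1 to 3 decide the question for every non-abelian simple group at every odd prime. Each group found to be CM is in one of the three cases of Theorem A, and all groups in cases 1 and 3 were shown to be CM. Each group found not to be CM at $p=3$ has rank at least three, so all groups in case 2 are CM as well. This completes the proof of Theorem A. For the sporadic groups it reads as follows.

COROLLARY 5.1: *A sporadic simple group has Cohen–Macaulay cohomology at an odd prime $p$ if and only if its Sylow $p$-subgroups are abelian, or $p=3$ and it is one of $M_{12}$, $M_{24}$, $J_2$, $J_4$, $He$, $Ru$.* ∎

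We also obtain the odd-primary form of the theorem of Adem and Milgram. The largest rank up to which all simple groups are CM is two for $p=3$, as $\mathcal A_9$ and $J_3$ show. It is one for $p\ge5$, as $L_3(p)$ shows.

For $p$-groups our result is only partial. Theorem 4.3 suggests that for $p\ge5$ the only CM $p$-groups are the $p$-central ones covered by Duflot's theorem. We have proved this when the center is cyclic, and we leave the general case open.
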